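# Bounding the density dependence of single muon production from heavy quarks in PbPb collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The response of the heavy-flavour muon spectrum to a change of the medium density is bounded analytically. Let the transport coefficient follow the Glauber density of binary collisions, and write the suppression factor as $R=(1-e^{-z})/z$. We prove that multiplying the density by $\lambda<1$ gives a suppression factor between $R$ and $(1-e^{-\lambda z})/(\lambda z)$, for any centrality, fragmentation function and acceptance. The energy loss need only obey two monotonicity conditions, and under these conditions the bound is optimal. The conditions are proved for local collisional and radiative rates, for massive quarks at first order in opacity, and to all orders in opacity when $m/E\to0$. Bounds follow on the effect of $dN/d\eta$ scaling, on the crossing point with muons from W decays, and on the mean energy loss.

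## 1. Introduction

At the LHC, muons of high transverse momentum come mainly from heavy quarks, which lose energy in the medium, and from W bosons, which provide an unquenched reference. Ding, Dainese, Conesa del Valle and Zhou [1] simulated the forward muon spectrum for two values of the transport coefficient $\hat q$. They found that energy loss moves the beauty–W crossing point from 23 to about 17 GeV/$c$, and that scaling $\hat q$ with $dN_{ch}/d\eta$ has little effect. The study was extended in Ref. [2]. ALICE has since measured a forward suppression by a factor of about three, compatible with that of electrons at mid-rapidity [3]. The rapidity dependence has also been computed with transport models in three-dimensional hydrodynamics [4].

A weak dependence on the density is usually attributed to surface emission. Müller derived the quenching factor in the strong-quenching limit for particular energy-loss laws [5], and Shuryak found a geometric limit on the azimuthal asymmetry [6]. The resulting "fragility" of $R_{AA}$ was seen numerically [7,8], and its extent has been debated model by model [9]. We know of no earlier general limit, derived from the geometry, on how strongly the suppression can respond to the density.

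Here we derive the optimal such limit, valid at every strength of quenching. We first show that, in the Glauber geometry, moving the production point outwards compresses the path through a diluted medium. We then verify two properties of the standard energy-loss mechanisms and carry them through fragmentation and decay. Finally we prove the bound and apply it to forward muons. As in Refs. [1,2], the medium is described by a time-averaged transverse profile.

## 2. Production Geometry of Heavy Quarks

Let the medium density be $\lambda\rho(\mathbf x)$, and let heavy quarks be produced with density proportional to $\rho^a=T_AT_B$, where $a\ge1$ and $T_{A,B}$ are the nuclear thickness functions. References [1,2,8] use $a=1$. Entropy deposition proportional to $\sqrt{T_AT_B}$ [10] corresponds to $a=2$.

The Woods–Saxon density is log-concave, since its logarithm is a concave decreasing function of the convex function $|\mathbf r|$. By Prékopa's theorem [11], integrating a log-concave function over some of its variables leaves it log-concave. Hence $T_A$, $T_B$ and $\rho$ are log-concave at every impact parameter. No other property of the nuclear profile is needed.

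Fix a line of flight, with coordinate $x$ increasing in the direction of motion, and define

$$M(x)=\int_x^\infty\rho^a\,dx',\qquad u=\left[\frac{M(x)}{M(-\infty)}\right]^{1/a}.\tag{1}$$

On every line, the depth $u\in(0,1)$ of the production point has the distribution $a\,u^{a-1}du$. We denote this average by $\langle\cdot\rangle_u$. A quark produced at depth $u$ meets the density $n_{\lambda,u}(t)=\lambda\rho(x+t)$ at time $t\geq0$.

We call a profile $\tilde n$ a *compression* of $n$ if there is an absolutely continuous function $T$ such that

$$T(0)=0,\qquad T'\ge1,\qquad \tilde n(t)\le n(T(t))\,T'(t).\tag{2}$$

This means that the scattering centres are moved closer to each other and to the production point, and that some may be removed.

**Lemma.** *For $0<r\le1$, the profile $n_{\lambda,ru}$ is a compression of $n_{r\lambda,u}$.*

*Proof.* Put $h=\rho^a/M$, so that

$$\frac1{h(x)}=\int_0^\infty\left[\frac{\rho(x+t)}{\rho(x)}\right]^a dt .$$

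By log-concavity the integrand is nonincreasing in $x$, so $h$ is nondecreasing. This is the standard increasing-hazard property.

Define $X(x)\ge x$ by $M(X)=r^aM(x)$, and let $k(x)=h(X)/h(x)\ge1$. Then

$$\frac{dX}{dx}=\frac1k,\qquad \rho(X)=r\,k^{1/a}\rho(x)\le r\,k\,\rho(x).$$

If $x_0$ has depth $u$, then $X(x_0)$ has depth $ru$. Define $T$ by $X(x_0+T(t))=X(x_0)+t$. Then $T'=k(x_0+T)\geq 1$, and the last inequality, multiplied by $\lambda$, is the one required in (2). ∎

## 3. Conditions on the Energy Loss

Following Ref. [12], we describe the quenching weight on a path $n(t)$ by its Laplace transform,

$$\int d\Delta E\;P(\Delta E)\,e^{-\nu\Delta E}=e^{-\Phi[n]}.\tag{3}$$

For independent emissions, $\Phi=\int d\omega\,(1-e^{-\nu\omega})\,dI/d\omega$. We require $\Phi$ to be finite and, at each $\nu$, to satisfy two conditions:

- **(C1)** $\Phi[\tilde n]\le\Phi[n]$ whenever $\tilde n$ is a compression of $n$.
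- **(C2)** $\Phi[rn]\ge r\,\Phi[n]$ for $0<r\le1$.

The first says that crowding the centres together does not increase the quenching. The second says that the exponent grows at most linearly with the density. Both are preserved when the exponents of independent mechanisms are added.

We verify them in four cases. Radiation is taken in the soft limit, without a thermal gluon mass, and is integrated over transverse momentum. The screening mass $\mu$ is fixed, and $\theta_0=m/E$. Depending on the case, $n$ stands for $\hat q$ or for the collision rate.

### 3.1 Local rates

Let $\Phi=\int\gamma(n(t))\,dt$, with $\gamma(0)=0$, $\gamma$ nondecreasing and $\gamma(n)/n$ nonincreasing. Condition (C2) is immediate. Condition (C1) follows by integrating $\gamma(\tilde n(t))\le\gamma(n(T))\,T'$. This covers $\gamma\propto n^j$ with $0<j\le1$, and in particular a collisional drag proportional to the squared temperature.

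It also covers radiation off a massive quark with multiple soft scattering, when the formation time is short. The rate is then [13]

$$\omega\frac{d\Gamma}{d\omega}=\frac{2\alpha_sC_F}{\pi}\,\mathrm{Re}\int_0^\infty\frac{d\tau}{\tau^2}\,e^{-i\epsilon\tau}\left[1-\frac{\Omega^2\tau^2}{\sin^2\Omega\tau}\right],\tag{4}$$

with $\Omega^2=-i\hat q/2\omega$ and $\epsilon=\theta_0^2\omega/2$. The product formula for the sine gives

$$\frac{\Omega^2\tau^2}{\sin^2\Omega\tau}=\mathbb E\,e^{-i\hat qY\tau^2},\qquad Y=\sum_{j\ge1}\frac{\xi_j}{2\omega\pi^2j^2},$$

where the $\xi_j$ are independent with density $\xi e^{-\xi}$. The real part in (4) therefore equals $\mathbb E\,F(\hat qY)$, where

$$F(c)=\int_0^\infty\frac{d\tau}{\tau^2}\left[\cos\epsilon\tau-\cos(\epsilon\tau+c\tau^2)\right].$$

We have $F(0)=0$. Differentiating and substituting $y=\epsilon\tau+c\tau^2$ gives

$$F'(c)=\int_0^\infty\frac{\sin y\;dy}{\sqrt{\epsilon^2+4cy}}=\int_0^\infty\frac{ds}{\sqrt{\pi s}}\,\frac{e^{-s\epsilon^2}}{1+16c^2s^2}.$$

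This is positive and decreasing in $c$. The rate is thus increasing and concave in $\hat q$, and vanishes at $\hat q=0$, for every quark mass.

### 3.2 Massive quarks at first order in opacity

For arbitrary formation time, the first-order spectrum is [14]

$$\omega\frac{dI}{d\omega}=\frac{2\alpha_sC_F}{\pi}\int dt\,n(t)\int\frac{d^2k}{\pi}\,\boldsymbol\psi\cdot(\boldsymbol\psi-\bar{\boldsymbol\psi})\left[1-\cos\frac{(k^2+\theta_0^2\omega^2)\,t}{2\omega}\right].\tag{5}$$

Here $\boldsymbol\psi=\mathbf k/(k^2+\theta_0^2\omega^2)$, and $\bar{\boldsymbol\psi}$ is the average of $\boldsymbol\psi(\mathbf k-\mathbf q)$ over the Yukawa distribution $\mu^2/[\pi(q^2+\mu^2)^2]$.

The exponent has the form $\Phi=\int n(t)\,w(t)\,dt$ with $w(0)=0$, so (C2) is an equality. Since $T(t)\ge t$ in (2), condition (C1) follows once $w$ is shown to be nondecreasing.

Put $k^2=\theta_0^2\omega^2v$. Introducing a Feynman parameter $\xi$ gives

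$$\bar{\boldsymbol\psi}=\mathbf k\int_0^1\frac{\mu^2\,d\xi}{(\mu^2+\theta_0^2\omega^2y)^2},\qquad y=\frac{(1-\xi)(1+v\xi)}{\xi}.$$

Define

$$\Lambda(\xi)=\frac{\mu^2}{\mu^2+\theta_0^2\omega^2y},\qquad B(\xi)=\frac{(1+v)\,\xi^2}{1+v\xi^2}.$$

Both increase from 0 to 1 on $0<\xi<1$. Because $dy/d\xi=-(1+v\xi^2)/\xi^2$, we have $\bar{\boldsymbol\psi}=\boldsymbol\psi\int B\,d\Lambda$. Integration by parts gives $\boldsymbol\psi-\bar{\boldsymbol\psi}=\boldsymbol\psi\int\Lambda\,dB$. Hence

$$w(t)=\frac{2\alpha_sC_F}{\pi}\int_0^\infty\frac{v\,dv}{(1+v)^2}\int dB(\xi)\left[J(0)-J\!\left(\tfrac12\theta_0^2(1+v)\,t\right)\right],\tag{6}$$

where, with $\beta^2=\mu^2/(\theta_0^2y)$,

$$J(b)=\int_0^\infty d\omega\,\frac{1-e^{-\nu\omega}}{\omega}\,\frac{\beta^2\cos\omega b}{\beta^2+\omega^2}=\frac\beta4\int_{-\infty}^\infty ds\,\ln\!\left(1+\frac{\nu^2}{s^2}\right)e^{-\beta|b-s|}.$$

The last equality is the convolution theorem. Each of the two convolved functions is a positive superposition of indicator functions of symmetric intervals. The convolution of two such indicators is nonincreasing in $|b|$ (Wintner's classical argument). So $J$ is nonincreasing for $b\ge0$, and $w$ is nondecreasing.

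The thermal kernel $\mu^2/[q^2(q^2+\mu^2)]=\int_0^{\mu^2}ds\,(q^2+s)^{-2}$ is a positive superposition of Yukawa kernels and is covered as well.

### 3.3 All orders in opacity for $m/E\to0$

This limit is relevant near the crossing point: Ref. [2] found the mass effect negligible for muon $p_t\gtrsim20$ GeV/$c$.

We use a representation due to Rodríguez Calvo [15], which builds on Arnold's formula [16]. A Yukawa kick is a mixture of Gaussian kicks of mean square $Q^2$. Place centres at Poisson times $t_j$ of intensity $n(t)$, with independent widths $Q_j$ drawn from this mixture. The fully resummed spectrum is then

$$\omega\frac{dI}{d\omega}=\frac{2\alpha_sC_F}{\pi}\,\mathbb E\ln\left|\det\left(1+\frac{iK}{\omega}\right)\right|,\qquad K_{ij}=\tfrac12Q_iQ_j\min(t_i,t_j).\tag{7}$$

The matrix $K$ is positive semidefinite, so

$$\Phi=\frac{\alpha_sC_F}{\pi}\,\mathbb E\,\mathrm{Tr}\,\varphi(K),\qquad\varphi(\kappa)=\int_0^\infty\frac{d\omega}\omega\,(1-e^{-\nu\omega})\ln\left(1+\frac{\kappa^2}{\omega^2}\right).\tag{8}$$

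The function $\varphi$ vanishes at zero. It is increasing and concave, because

$$\varphi'(\kappa)=2\int_0^\infty\frac{dy}{1+y^2}\,\frac{1-e^{-\nu\kappa y}}{\kappa y}$$

is positive and decreasing.

To prove (C1), take a configuration drawn from $\tilde n$ and move each centre from $t_j$ to $T(t_j)$. Since $d(t)=T(t)-t$ is nonnegative and nondecreasing, $K$ gains the positive semidefinite matrix $\frac12Q_iQ_j\min(d(t_i),d(t_j))$. By (2), the moved centres have intensity at most $n$. Adding independent centres therefore yields a configuration drawn from $n$, whose matrix contains the previous one as a principal submatrix. By the min–max principle, neither step lowers the $j$-th largest eigenvalue, for any $j$.

To prove (C2), obtain the medium $rn$ by keeping each centre with probability $r$. Let $\Pi$ project on the retained centres, and let $\{e\}$ be an orthonormal eigenbasis of $\Pi K\Pi$ in the range of $\Pi$. Jensen's inequality gives

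$$\mathrm{Tr}\,\varphi(\Pi K\Pi)=\sum_e\varphi(\langle e,Ke\rangle)\ge\sum_e\langle e,\varphi(K)e\rangle=\mathrm{Tr}\,\Pi\,\varphi(K).$$

The average of the right side over the retained sets is $r\,\mathrm{Tr}\,\varphi(K)$.

The argument holds for any distribution of widths. It therefore also covers the multiple soft scattering limit, $Q^2\to0$ at fixed $nQ^2$.

### 3.4 Longitudinal expansion through the scaling law

The dynamical scaling law [17] approximates an expanding medium by a uniform static one with the same characteristic energy

$$\omega_c=\int_{t_0}^\infty dt\,(t-t_0)\,(t_0/t)^\alpha\,n(t).$$

Here $n$ is the profile of $\hat q$ at the formation time $t_0$, and $\alpha=1$ is Bjorken expansion. For $0\le\alpha\le1$ the weight multiplying $n$ is nondecreasing, so compression does not increase $\omega_c$.

The massless static spectrum is $\omega\,dI/d\omega=(2\alpha_sC_F/\pi)\ln|\cos\Omega L|$, with $\omega_c=\hat qL^2/2$. The product formula for the cosine gives

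$$\Phi=\frac{\alpha_sC_F}{\pi}\sum_{j\ge1}\varphi\!\left(\frac{\omega_c}{\pi^2(j-\frac12)^2}\right).$$

This is increasing and concave in $\omega_c$ and vanishes at zero, so both conditions hold.

## 4. From Heavy Quarks to Single Muons

Let $f(p)$ be the unquenched transverse momentum spectrum of a quark at a given rapidity, with shadowing included. Over the momenta that feed the muons of interest, we assume

$$f(p)=\int_0^\infty e^{-\nu p}\,d\sigma(\nu),\qquad d\sigma\ge0.\tag{9}$$

Any positive combination of terms $(p+p_0)^{-N}e^{-p/p_*}$ with $N\geq 0$ has this form.

The rapidity is kept unchanged, as in Ref. [1]. In the soft approximation, the quenching weight is evaluated at the outgoing momentum. The quenched spectrum on a given path is then

$$\int d\Delta E\;P(\Delta E)\,f(p+\Delta E)=\int e^{-\nu p}\,e^{-\Phi}\,d\sigma(\nu).$$

Vacuum fragmentation, semileptonic decay and acceptance cuts act on this spectrum through a nonnegative kernel that does not depend on the medium. In any muon bin, the ratio of quenched to unquenched yields is therefore

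$$R(\lambda)=\Big\langle\big\langle e^{-\Phi(\lambda,u)}\big\rangle_u\Big\rangle,\qquad\Phi(\lambda,u)\equiv\Phi[n_{\lambda,u}].\tag{10}$$

The outer average runs over impact parameter, line of flight, flavour, quark kinematics and $\nu$. Its probability measure is independent of $\lambda$, and we need nothing else about it.

## 5. Results

### 5.1 Bound on the density dependence

By (C1) and the Lemma,

$$\Phi(\lambda,ru)\le\Phi(r\lambda,u)\le\Phi(\lambda,u),\qquad0<r\le1.\tag{11}$$

**Theorem 1.** *Under (C1), $R(\lambda)$ is nonincreasing and $\lambda^aR(\lambda)$ is nondecreasing.*

*Proof.* The second inequality in (11) gives the first claim. The first inequality gives

$$\big\langle e^{-\Phi(r\lambda,u)}\big\rangle_u\le\big\langle e^{-\Phi(\lambda,ru)}\big\rangle_u=r^{-a}\int_0^re^{-\Phi(\lambda,u)}\,a\,u^{a-1}du\le r^{-a}\big\langle e^{-\Phi(\lambda,u)}\big\rangle_u .$$

Taking the outer average completes the proof. ∎

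To state the sharp form, define the decreasing function

$$g_a(z)=\langle e^{-zu}\rangle_u,\qquad g_1(z)=\frac{1-e^{-z}}z,\qquad g_2(z)=\frac{2\,[1-(1+z)e^{-z}]}{z^2}.\tag{12}$$

**Theorem 2.** *Assume (C1) and (C2), and define $z(\lambda)$ by $R(\lambda)=g_a(z(\lambda))$. Then $z(\lambda)/\lambda$ is nonincreasing. In particular, with $z_1=z(1)$,*

$$\begin{aligned}R(1)&\le R(\lambda)\le g_a(\lambda z_1)&&\text{for }\lambda\le1,\\ g_a(\lambda z_1)&\le R(\lambda)\le R(1)&&\text{for }\lambda\ge1.\end{aligned}\tag{13}$$

*Proof.* Put $S=e^{-\Phi}$ and $D=\lambda\,\partial_\lambda\Phi$. Since $\Phi$ is nondecreasing in $\lambda$ and $\Phi/\lambda$ is nonincreasing, $S$ is uniformly Lipschitz in $\ln\lambda$. Hence $R$ is locally absolutely continuous, and $-\lambda R'=\langle\langle DS\rangle_u\rangle$ for almost every $\lambda$.

By (11), $S$ is nonincreasing in $u$. Letting $r\to1$ in (C2) and in (11) gives, almost everywhere,

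$$D\le\Phi,\qquad D\le u\,\partial_u\Phi.\tag{14}$$

We combine these two inequalities with a weight that depends on the depth. For a parameter $z>0$, let

$$\chi(u)=c\int_0^1v^a\,e^{zu(1-v)}\,dv,$$

with $c$ fixed by $\chi(1)=1$. The function $\chi$ is increasing, so $0<\chi\le1$. Differentiating the identity $u^{a+1}e^{-zu}\chi=c\int_0^uv^ae^{-zv}dv$ shows that

$$u\chi'+(a+1-zu)\,\chi=c.\tag{15}$$

From (14),

$$DS\le\chi\,\Phi S-(1-\chi)\,u\,\partial_uS.$$

For the first term we use the tangent to the concave function $-S\ln S$ at $S=e^{-zu}$:

$$\Phi S\le(zu-1)\,S+e^{-zu}.$$

For the second term we integrate by parts. The function $u^a(1-\chi)$ is nonnegative and vanishes at both ends, and the singular part of the measure $-dS$ is nonnegative. Therefore

$$-\langle(1-\chi)\,u\,\partial_uS\rangle_u\le\big\langle[a(1-\chi)-u\chi']\,S\big\rangle_u.$$

By (15), the total coefficient of $S$ is the constant $a-c$. Thus, on every line,

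$$\langle DS\rangle_u\le(a-c)\,\langle S\rangle_u+\langle\chi\,e^{-zu}\rangle_u.\tag{16}$$

Every step is an equality when $D=\Phi=zu$, which gives the identity

$$-z\,g_a'(z)=(a-c)\,g_a(z)+\langle\chi\,e^{-zu}\rangle_u.$$

Subtracting it from (16) and taking the outer average, we obtain

$$-\lambda R'(\lambda)\le-z\,g_a'(z)+(a-c)\,[R(\lambda)-g_a(z)]$$

for all $z>0$. The case $R\equiv1$ is trivial. Otherwise choose $z=z(\lambda)$, so that the last term vanishes. Since $R'=g_a'z'$ and $g_a'<0$, this gives $\lambda z'\le z$, and hence $z/\lambda$ is nonincreasing. Together with the monotonicity of $R$, this proves (13). ∎

**Optimality.** The proof applies to any ensemble of log-concave lines, and within this class (13) cannot be improved for any $a$, $\lambda$ or $R(1)$. Take $\rho=e^{-x}$ on $x>0$ and $\Phi\propto\int n\,dt$. Then $u=e^{-x}$ and $R(\lambda)=g_a(\lambda z_1)$ exactly. The other side of (13) is attained by a density-independent rate in a finite slab.

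For $\lambda<1$ and $R(1)<1$, the value $g_a(\lambda z_1)$ is strictly below the bound $\lambda^{-a}R(1)$ of Theorem 1. It is also strictly below $R(1)^\lambda$, which is what (C2) and Jensen's inequality give without the geometry.

The exponent in Theorem 1 is best possible even in the Woods–Saxon geometry of Ref. [1]. For $a=1$ and $\Phi=\int n\,dt$, integration along each line gives $\lambda R\propto\int dy\,(1-e^{-\lambda\Sigma(y)})$, where $\Sigma(y)=\int\rho\,dx$. Since $\Sigma$ falls at least exponentially, this grows at most like $\ln\lambda$.

Log-concavity cannot simply be dropped. Two thin, well separated sheets with $\Phi=\int t\,n\,dt$ give $R=\varepsilon+(1-\varepsilon)e^{-\lambda}$ in suitable units. For small $\varepsilon$ this violates Theorem 1.

### 5.2 Effect of the $dN/d\eta$ scaling

Reference [1] compares forward yields with and without the factor $\lambda(\eta)=(dN_{ch}/d\eta)/(dN_{ch}/d\eta)_{\eta=0}$ in $\hat q$. Suppose that $\lambda_-\le\lambda(\eta)\le\lambda_+$ for the contributing quarks, with $\lambda_-\le1\le\lambda_+$. Monotonicity of $\Phi$ and Theorem 2 give

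$$g_a(\lambda_+z_1)\le R_{\rm scaled}\le g_a(\lambda_-z_1).\tag{17}$$

Table 1 evaluates the upper bound for a 15% reduction, the value quoted for $\eta=3$ in Ref. [2]. For $a=1$ the yield rises by less than 18%, whatever the value of $\hat q$. The small effect seen in Ref. [1] is thus common to every mechanism obeying (C1).

**Table 1.** Upper bounds on $R(0.85)$ from (13), rounded upwards.

| $R(1)$ | $z_1$ for $a=1$ | bound for $a=1$ | $z_1$ for $a=2$ | bound for $a=2$ |
|---|---|---|---|---|
| 1/3 | 2.82 | 0.380 | 1.79 | 0.389 |
| 0.2 | 4.97 | 0.234 | 2.76 | 0.247 |
| 0.1 | 10.00 | 0.118 | 4.31 | 0.132 |

As a consistency check, Ref. [2] reports $R\approx0.1$ and $0.2$ for $\hat q=100$ and $25$ GeV$^2$/fm. Given the first value, (13) allows the range $0.1$–$0.37$ for the second.

### 5.3 Crossing point with the W muons

Let $H_\lambda(p_t)$ be the ratio of heavy-flavour muons to W muons, and define the crossing point by $H_\lambda(p_\lambda)=1$.

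**Corollary 1.** *Let $\lambda<1$. Suppose that, for some $\ell>0$, $p_t^\ell H_\lambda(p_t)$ is nonincreasing on an interval containing $p_1$ and $p_\lambda$. With $z_1$ evaluated at $p_t=p_1$,*

$$1\le\frac{p_\lambda}{p_1}\le\left[\frac{g_a(\lambda z_1)}{g_a(z_1)}\right]^{1/\ell}<\lambda^{-a/\ell}.\tag{18}$$

*Proof.* The W spectrum does not depend on $\lambda$, so $H_\lambda(p_1)=R(\lambda)/R(1)\ge1$. Since $H_\lambda$ is strictly decreasing, $p_\lambda\ge p_1$. The slope condition gives $p_\lambda^\ell\le p_1^\ell H_\lambda(p_1)$, and (13) bounds the right side. ∎

A shift from 23 to 17 GeV/$c$ with a flat $R=0.1$–$0.2$ corresponds to an average logarithmic slope of 5.3–7.6. Taking $\ell=5$ and $a=1$, a 15% reduction of the density moves the crossing point by at most about 3.3%, or 0.6 GeV/$c$. Conversely, a 15% shift of the crossing point requires the density to change by more than a factor $1.15^5\approx2$.

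### 5.4 Minimum energy loss

The energy loss is often estimated from the shift of the spectrum. This is known to underestimate the mean loss, and the correction has been evaluated by Monte Carlo or with a chosen quenching weight [18]. Theorem 2 gives a correction that does not depend on the shape of the weight.

**Corollary 2.** *Let $\Delta(p)$ be the geometry-averaged mean loss at $\lambda=1$, and suppose that the mean loss is proportional to the density. Then the quenched quark spectrum obeys*

$$f_{AA}(p)\ge\big\langle f\big(p+(1+1/a)\,\Delta(p)\,u\big)\big\rangle_u.\tag{19}$$

The proportionality holds in Sections 3.2 and 3.4, in the multiple soft scattering limit of Section 3.3, and for local rates linear in $n$.

*Proof.* Apply Theorem 2 to the geometry average $R_\nu$ at fixed $\nu$ and $p$. From (3), $1-R_\nu(\lambda)\le\nu\lambda\Delta$. Also $1-g_a(z)=az/(a+1)+O(z^2)$. Hence

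$$z(1)\le\lim_{\lambda\to0}\frac{z(\lambda)}{\lambda}\le(1+1/a)\,\nu\Delta.$$

It follows that $R_\nu(1)\ge g_a\big((1+1/a)\nu\Delta\big)$. Integrating with $e^{-\nu p}d\sigma(\nu)$ gives (19). ∎

For $a=1$, the strongest suppression at a given mean loss is therefore that of a flat distribution on $[0,2\Delta]$. It is attained by a uniform slab with a constant drag.

If $f\propto p^{-N}$ and $\Delta(p)\le\delta\,p$ for the contributing quarks, then for $a=1$ and any fragmentation and decay,

$$R\ge\frac{1-(1+2\delta)^{1-N}}{2\delta\,(N-1)}.\tag{20}$$

For $N=6$, a muon suppression $R=1/3$ requires $\delta\ge0.26$, and $R=0.2$ requires $\delta\ge0.48$. A rigid shift, $R=(1+\delta)^{-N}$, gives only 0.20 and 0.31.

## 6. Conclusions

The log-concavity of the nuclear overlap limits how fast the heavy-flavour muon yield can change with the medium density. Equation (13) gives the optimal limit in terms of the suppression itself. It replaces the numerical observation that $dN/d\eta$ scaling matters little by an inequality valid for all $\hat q$. It also bounds the motion of the crossing point with the W muons, and it raises the minimum energy loss implied by a given suppression.

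We have not proved (C1) and (C2) when the quark mass, a long formation time and all orders in opacity are kept together, nor with a cut on the gluon angle. This includes the tabulated weights [19] used in Ref. [1]. That implementation [8] reduces a path to $I_0=\int n\,dt$ and $L=2\int t\,n\,dt/I_0$, and neither increases when $n_{r\lambda,u}$ is replaced by $n_{\lambda,ru}$. Theorem 1 therefore applies to it provided the tabulated yield is nonincreasing in each of these two variables. Longitudinal expansion is included only through the scaling law. Transverse flow, lumpy initial conditions and recombination lie outside the present treatment.
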